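\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}

\begin{document}

\title{A short proof of the Parisi picture\\ for the nonhierarchical GREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolthausen and Kistler proved that the Gibbs measure of an irreducible nonhierarchical Generalized Random Energy Model has, in the limit, Poisson--Dirichlet weights and independent overlaps given by a coalescent. We give a short proof of their theorem, based on Gaussian integration by parts and on estimates at the exponential scale only. Critical subsets need no separate treatment.
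\end{abstract}

\tableofcontents

\section{Introduction}

Parisi's theory of mean field spin glasses \cite{MPV} makes three predictions about the Gibbs measure at low temperature. Its weights are Poisson--Dirichlet. Its overlaps are ultrametric, and follow the coalescent which Bolthausen and Sznitman \cite{BS} extracted from Ruelle's cascades \cite{Ru}. Finally, weights and overlaps are independent. For Derrida's Generalized Random Energy Model (GREM) \cite{De}, this picture was established by Bovier and Kurkova \cite{BoKu}. There the tree is part of the definition. In order to see a tree emerge, Bolthausen and Kistler \cite{BK1} introduced a nonhierarchical version of the model, and they proved in \cite{BK2} that all three predictions hold when the hamiltonian is \emph{irreducible}.

Their proof goes through the extremal process. It requires the energies to within $O(1)$, two truncations, a multivariate Chen--Stein approximation, a separate study of the levels which are still at high temperature, and tightness estimates for the normalization. The delicate case is that of \emph{critical subsets}: these are unwanted overlaps which cost nothing at the exponential scale, and they are removed in \cite{BK2} by a barrier at scale $\sqrt N$. Panchenko's ultrametricity theorem \cite{Pa1} offers no immediate shortcut. Its hypothesis is usually secured by a small perturbation of the hamiltonian, and Arguin and Kistler \cite{AK} showed that in these very models such a perturbation can change the overlaps.

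The proof given here uses neither the extremal process nor a perturbation of the Gibbs measure under study. Counting shows that two replicas can agree only on a set of zero entropy. Integration by parts gives the probability that they agree on any one term of the hamiltonian. We then compute the expected entropy of the overlap from these probabilities. It is a sum of nonnegative terms, so each term is zero, and this excludes all unwanted overlaps at once, critical or not.

I have not seen this last step elsewhere. The other ingredients are known. The second moment estimate is that of \cite{BK1}. The fractional moment bound is a standard device, and gives a Guerra-type bound like the one of Giardin\`a and Starr \cite{GS} for the GREM. The identities obtained by integration by parts are due to Ghirlanda and Guerra \cite{GG}, and it is well known that together with ultrametricity they determine the law of the overlaps \cite{BR,Pa2}. Bovier and Kurkova \cite{BoKu} used them in this way for the GREM, as did Arguin and Zindy \cite{AZ} and Jagannath \cite{Ja} for log-correlated fields. We prove all the model-specific estimates from scratch. The convergence of the extremal process, a by-product of \cite{BK2} which is not part of its Main Theorem, is not recovered by this method.

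\section{The nonhierarchical GREM and its chain}

Let $I=\{1,\dots,n\}$, and let $\cP$ be a family of nonempty subsets of $I$, called \emph{bonds}, whose union is $I$. Fix positive numbers $(a_J)_{J\in\cP}$ and $(\g_i)_{i\in I}$, each family summing to one. For $A\subset I$ put
\[
\cP_A=\{J\in\cP: J\subset A\},\qquad \alpha(A)=\sum_{J\in\cP_A}a_J,\qquad \g(A)=\sum_{i\in A}\g_i ,
\]
and $\Sigma_{N,A}=\prod_{i\in A}\{1,\dots,2^{\g_iN}\}$, $\Sigma_N=\Sigma_{N,I}$. As usual we treat $2^{\g_iN}$ as an integer; rounding affects the counts below by bounded factors only. The hamiltonian, partition function and Gibbs measure are
\[
X_\s=\sum_{J\in\cP}X^J_{\s_J},\qquad Z=\sum_{\s\in\Sigma_N}e^{\be X_\s},\qquad \cG(\s)=\frac{e^{\be X_\s}}{Z},
\]
where $\s_J=(\s_i)_{i\in J}$, and the $X^J_u$, $J\in\cP$, $u\in\Sigma_{N,J}$, are independent centered Gaussians of variance $a_JN$. The \emph{overlap} of two configurations is the set $q(\s,\tau)=\{i:\s_i=\tau_i\}$. We write $\langle\cdot\rangle$ for the average over independent replicas $\s^1,\s^2,\dots$ drawn from $\cG$, and $\bP_N(\cdot)=\E\langle\one\{\cdot\}\rangle$.

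The chain $\mathbf T=(A_0,\dots,A_K)$ of the model is defined recursively. Start from $A_0=\emptyset$. As long as $A_{j-1}\ne I$, let
\[
\be_j=\min_{A\supsetneq A_{j-1}}\sqrt{2\log2\,\frac{\g(A)-\g(A_{j-1})}{\alpha(A)-\alpha(A_{j-1})}},
\]
and let $A_j$ be the largest minimizer. It is checked in \cite[Section 3]{BK1} that a largest minimizer exists and that $0<\be_1<\dots<\be_K<\infty$. The sites and the bonds of \emph{level} $j$ are
\[
B_j=A_j\setminus A_{j-1},\qquad \cL_j=\cP_{A_j}\setminus\cP_{A_{j-1}},
\]
and we set $G_j=\g(B_j)$ and $\Delta_j=\sum_{J\in\cL_j}a_J$. By definition,
\begin{equation}\label{chain}
\frac{\be_j^2}{2}\sum_{J\in\cL_j:\,J\cap B_j\subset A}a_J\ \le\ \g(A)\log2\quad\text{for }A\subset B_j,
\qquad\quad \frac{\be_j^2}{2}\Delta_j=G_j\log 2 .
\end{equation}
A nonempty $A\subsetneq B_j$ which gives equality is called \emph{critical}. Note that
\begin{equation}\label{cover}
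\text{every $i\in B_j$ belongs to some bond of $\cL_j$,}
\end{equation}
since otherwise $A=B_j\setminus\{i\}$ would violate \eqref{chain}.

We call the hamiltonian \emph{irreducible} if the following conditions hold.
\begin{itemize}
\item[(c)] For every $j$ and every nonempty $A\subsetneq B_j$, some bond of $\cL_j$ meets both $A$ and $B_j\setminus A$.
\item[(c$'$)] For every $j\ge2$, some bond of $\cL_j$ meets $B_{j-1}$.
\end{itemize}

\begin{rem}
Every hamiltonian which is irreducible in the sense of \cite{BK2} is irreducible in this sense. Condition (c$'$) is the same. Condition $\mathbf c$ of \cite{BK2} asks, for $A\subsetneq B_j$, for two bonds $J,J'\in\cL_j$ with a common site in $B_j$ such that $J'\cap B_j\subset A$ and $J\cap B_j\not\subset A$. Such a $J$ meets both $A$ and $B_j\setminus A$. The examples in \cite{BK2} show that $\mathbf c$ is meant only for those $A$ which contain $J'\cap B_j$ for some $J'\in\cL_j$. This suffices, because by \eqref{cover} any $A$ violating (c) is of that kind.
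\end{rem}

Let $d(\s,\tau)=\|X_\s-X_\tau\|_{L^2}$. The following is stated in \cite{BK2} for large $\be$.

\begin{teor}[Ultrametricity]\label{ultra}
For an irreducible hamiltonian and every $\be>0$,
\[
\lim_{N\to\infty}\bP_N\Big(d(\s^1,\s^3)\le\max\{d(\s^1,\s^2),d(\s^2,\s^3)\}\Big)=1 .
\]
\end{teor}

The mechanism is already visible for $\cP=\{\{1\},\{1,2\}\}$ with all $a_J$ and $\g_i$ equal to $1/2$. Here $K=1$ and $\{1\}$ is critical. For $\be>\be_1$, counting excludes the overlap $\{2\}$ but not the overlap $\{1\}$. However, integration by parts will show that the events $\{\s^1_1=\s^2_1\}$ and $\{\s^1=\s^2\}$ have the same limiting probability $1-\be_1/\be$. So the overlap $\{1\}$ disappears as well. For $\cP=\{\{1\},\{2\}\}$ the corresponding two events are not nested and the argument fails, as it must, since $\cG$ is then a product measure.

\section{The Parisi picture}

\subsection{Poisson--Dirichlet weights and the coalescent}

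For $0<x<1$, let $P_x$ be the law of the points of a Poisson process of density $xt^{-x-1}dt$ on $\R^+=(0,\infty)$, divided by their sum and listed in decreasing order. An \emph{$x$-partition} is a random partition of $\N$ built by the Chinese restaurant rule: given its restriction to $\{1,\dots,r\}$, the integer $r+1$ joins an existing block $C$ with probability $(|C|-x)/r$, and otherwise opens a new block. We use two classical facts about these objects.
\begin{itemize}
\item[(F1)] Let $w=(w_k)$ have law $P_x$ and, given $w$, draw labels $\kappa_1,\kappa_2,\dots$ independently from $w$. The partition in which $l\sim l'$ iff $\kappa_l=\kappa_{l'}$ is an $x$-partition \cite[Chapters 3 and 4]{Pi2}.
\item[(F2)] The Bolthausen--Sznitman coalescent $(\psi_t)_{t\ge0}$ is an exchangeable Markov process of partitions of $\N$, started from the singletons. One obtains $\psi_{t+s}$ from $\psi_t$ by merging its blocks, listed by least element, according to an independent $e^{-s}$-partition \cite{BS,Pi1}.
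\end{itemize}

\subsection{The Main Theorem}

Put $x_j=\min(1,\be_j/\be)$. Fix $m\in\{1,\dots,K\}$ and $\be>\be_m$, so that $x_1<\dots<x_m<1$. Let $\cG^{(m)}$ be the marginal of $\cG$ on $\Sigma_{N,A_m}$; thus $\cG^{(K)}=\cG$. Let $(\R^+)^{(2)}$ be the space of two-element subsets of $\R^+$. We denote by $\Xi^{(m)}_{N,\be}$ the law of the point process
\begin{equation}\label{finite}
\sum_{\{\s,\tau\}\subset\Sigma_{N,A_m},\ \s\ne\tau}\delta_{(\{\cG^{(m)}(\s),\,\cG^{(m)}(\tau)\},\ q(\s,\tau))}
\end{equation}
on $(\R^+)^{(2)}\times2^{A_m}$. Point measures carry the vague topology.

For the limit, take $w$ with law $P_{x_m}$ and an independent coalescent $\psi$. For $k,k'\in\N$ set $q(k,k')=A_j$, where $j\le m$ is the largest level such that $k$ and $k'$ lie in one block of $\psi_{\log(x_m/x_j)}$. Set $q(k,k')=\emptyset$ if there is no such level. The law of
\begin{equation}\label{limit}
\sum_{k<k'}\delta_{(\{w_k,w_{k'}\},\ q(k,k'))}
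\end{equation}
is $P_{x_m}\sqcap Q_{\mathbf T^{(m)},\mathbf t^{(m)}}$ in the notation of \cite{BK2}, the times for the restricted chain being $t^{(m)}_l=\log(x_m/x_{m-l})$, with $x_0=0$.

\begin{teor}[Parisi picture \cite{BK2}]\label{main}
For an irreducible hamiltonian, every $1\le m\le K$ and every $\be>\be_m$,
\[
\lim_{N\to\infty}\Xi^{(m)}_{N,\be}=P_{x_m}\sqcap Q_{\mathbf T^{(m)},\mathbf t^{(m)}}\qquad\text{weakly.}
\]
\end{teor}

The case $m=K$ is the first assertion of the Main Theorem of \cite{BK2}, and general $m$ is the second.

\subsection{Outline of the proof}

For $J\in\cL_j$ put $b_J=\be x_j=\min(\be,\be_j)$. Define the \emph{entropy} of $A\subset I$ by
\[
S(A)=\g(A)\log2-\frac12\sum_{J\in\cP_A}a_Jb_J^2 .
\]
Applying \eqref{chain} to $A\cap B_j$ and summing over $j$ gives
\begin{equation}\label{S}
S(A)\ge0\quad\text{for all }A\subset I,\qquad\quad S(A_m)=0\quad\text{if }\be>\be_m .
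\end{equation}
We also write $q_{ll'}=q(\s^l,\s^{l'})\cap A_m$.

There are three steps. The first two hold for every $\be>0$ and do not use irreducibility.

\begin{prop}[Localization]\label{loc}
For every bond $J$, $\ \E\big\langle|X^J_{\s_J}-a_Jb_JN|\big\rangle=o(N)$.
\end{prop}

\begin{prop}[Ghirlanda--Guerra identities]\label{gg}
Let $J\in\cL_j$ and $1\le l\le r$, and let $F$ be a nonrandom function of $\s^1,\dots,\s^r$ with $|F|\le1$. Then
\[
\E\big\langle F\,\one\{\s^{r+1}_J=\s^l_J\}\big\rangle
=\E\Big\langle F\ \frac{\#\{l'\le r:\s^{l'}_J=\s^l_J\}-x_j}{r}\Big\rangle+o(1).
\]
In particular, taking $r=1$ and $F=1$,
\begin{equation}\label{bond}
\bP_N\big(J\subset q(\s^1,\s^2)\big)\to1-x_j .
\end{equation}
\end{prop}

\begin{prop}[Overlaps lie in the chain]\label{inchain}
For an irreducible hamiltonian and $\be>\be_m$, we have $\bP_N(q_{12}\in\{A_0,\dots,A_m\})\to1$.
\end{prop}

Once the overlaps lie in the chain, Proposition \ref{gg} is the Chinese restaurant rule at each level, and Theorem \ref{main} follows by comparison with (F1) and (F2).

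\section{The energy levels}

\subsection{Counting high configurations}

Fix $\theta\in(0,1)$. Call $\s\in\Sigma_{N,A}$ \emph{high} if $X^J_{\s_J}\ge\theta a_Jb_JN$ for all $J\in\cP_A$. Let $\mu_A$ be the expected number of high configurations in $\Sigma_{N,A}$, with $\mu_\emptyset=1$. By the Gaussian tail estimate,
\begin{equation}\label{mu}
\frac1N\log\mu_A\ \to\ \theta^2S(A)+(1-\theta^2)\g(A)\log2 .
\end{equation}
Let $A\subset A'$. At most $|\Sigma_{N,A'}|^2/|\Sigma_{N,A}|$ ordered pairs in $\Sigma_{N,A'}$ have overlap $A$, and the two members of such a pair share exactly the variables attached to the bonds of $\cP_A$. Hence
\begin{equation}\label{pairs}
\E\,\#\big\{(\s,\tau)\in\Sigma_{N,A'}^2:\ \s,\tau\text{ high},\ q(\s,\tau)=A\big\}\le\mu_{A'}^2/\mu_A .
\end{equation}

\subsection{Proof of Proposition \ref{loc}}

We bound $\E\log Z$ from below, and then show that rewarding atypical energies barely increases it.

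\medskip\noindent\textbf{Lower bound.}
Let $M$ be the number of high configurations in $\Sigma_N$. By \eqref{S} and \eqref{mu}, $\mu_A\to\infty$ for $A\neq\emptyset$. So \eqref{pairs} gives
\[
\E M^2\le\mu_I^2\sum_{A\subset I}\mu_A^{-1}=(1+o(1))(\E M)^2 .
\]
By Chebyshev's inequality, with probability tending to one we have $M\ge\mu_I/2$, and therefore $\log Z\ge\log(\mu_I/2)+\theta\be N\sum_Ja_Jb_J$. On the complementary event we use $\log Z\ge\be X_\s$ for one fixed $\s$, together with $\E|X_\s|\le\sqrt N$. Letting $N\to\infty$ and then $\theta\uparrow1$ gives
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1N\E\log Z\ \ge\ \log2+\sum_{J\in\cP}a_J\Big(\be b_J-\frac{b_J^2}2\Big)
=\sum_{j=1}^K\Big(\frac{G_j\log2}{x_j}+\frac{x_j\be^2\Delta_j}{2}\Big)=:f .
\end{equation}
The equality holds level by level, because either $x_j=1$ or $G_j\log2=(\be x_j)^2\Delta_j/2$.

\medskip\noindent\textbf{Upper bound.}
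Fix $s>0$ and put
\[
D_\s=\sum_{J\in\cP}\big|X^J_{\s_J}-a_Jb_JN\big|,\qquad
U_j(\s)=\sum_{J\in\cL_j}\Big(\be X^J_{\s_J}+s\big|X^J_{\s_J}-a_Jb_JN\big|\Big).
\]
Note that $U_j(\s)$ depends on $\s_{A_j}$ only. If $g$ is a centered Gaussian of variance $v$ and $x>0$, a shift of the mean gives
\[
\E\, e^{x\be g+xs|g-x\be v|}=e^{x^2\be^2v/2}\,\E\, e^{xs|g|}\le2e^{x^2(\be^2+s^2)v/2}.
\]
Since $b_J=x_j\be$ on $\cL_j$, it follows that
\begin{equation}\label{mgf}
\E\, e^{x_jU_j}\le2^{|\cL_j|}\exp\big(x_j^2(\be^2+s^2)\Delta_jN/2\big).
\end{equation}
For $\tau\in\Sigma_{N,A_j}$ let $W_j(\tau)$ be the sum of $\exp(U_{j+1}(\s)+\dots+U_K(\s))$ over all $\s\in\Sigma_N$ extending $\tau$. Its law does not depend on $\tau$. We have $W_K=1$ and $W_0=Z\langle e^{sD}\rangle$. Moreover, $W_{j-1}(\tau)$ is a sum of $2^{G_jN}$ terms $e^{U_j(\tau')}W_j(\tau')$, and the two factors of each term are independent because they involve different bonds.

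Write $\|W\|_x=(\E W^x)^{1/x}$ and $x_{K+1}=1$. Since $y\mapsto y^{x_j}$ is subadditive and $x_j\le x_{j+1}$,
\[
\|W_{j-1}\|_{x_j}\le\big(2^{G_jN}\,\E\, e^{x_jU_j}\big)^{1/x_j}\,\|W_j\|_{x_{j+1}} .
\]
Multiplying over $j$, and using Jensen's inequality, \eqref{mgf} and $\sum_jx_j\Delta_j\le1$, we get
\[
\E\log W_0\le\log\|W_0\|_{x_1}\le N(f+s^2/2)+O(1).
\]
By Jensen's inequality again and \eqref{lower},
\[
s\,\E\langle D\rangle\le\E\log W_0-\E\log Z\le Ns^2/2+o(N).
\]
Divide by $sN$, let $N\to\infty$, and then let $s\downarrow0$. \qed

\section{The Gibbs measure}

\subsection{Proof of Proposition \ref{gg}}

For $u\in\Sigma_{N,J}$ we have
\[
\frac{\partial\cG(\s)}{\partial X^J_u}=\be\,\cG(\s)\big(\one\{\s_J=u\}-\cG(\tau:\tau_J=u)\big).
\]
Gaussian integration by parts therefore gives
\[
\E\big\langle F\,X^J_{\s^l_J}\big\rangle
=\be a_JN\ \E\Big\langle F\Big(\sum_{l'=1}^r\one\{\s^{l'}_J=\s^l_J\}-r\,\one\{\s^{r+1}_J=\s^l_J\}\Big)\Big\rangle .
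\]
By Proposition \ref{loc}, the left side is $\be a_JNx_j\,\E\langle F\rangle+o(N)$. Divide by $\be a_JNr$. \qed

\subsection{Suppression and propagation: proof of Proposition \ref{inchain}}

Let $q$ be a random subset of $A_m$ whose law $\bP$ is a limit point of the laws of $q_{12}$. We must show that $q$ is almost surely in the chain.

First, $S(q)=0$ almost surely. Indeed, let $A\subset A_m$ with $S(A)>0$. By Proposition \ref{loc}, both $\s^1_{A_m}$ and $\s^2_{A_m}$ are high with $\bP_N$-probability tending to one. So \eqref{pairs} gives
\[
\bP_N(q_{12}=A)\le\mu_{A_m}^2/\mu_A+o(1).
\]
Since $S(A_m)=0$, \eqref{mu} shows that the right side tends to zero if $\theta$ is close enough to one.

Now take the expectation of $S(q)$. By \eqref{bond}, $\bP(J\subset q)=1-x_j$ for $J\in\cL_j$, $j\le m$. With the equality in \eqref{chain}, this yields
\begin{equation}\label{key}
\begin{aligned}
0=\mathbf E\,S(q)&=\sum_{j=1}^m\Big(\log2\sum_{i\in B_j}\g_i\,\bP(i\in q)-\frac{\be_j^2\Delta_j}{2}(1-x_j)\Big)\\
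&=\log2\,\sum_{j=1}^m\sum_{i\in B_j}\g_i\,\big[\bP(i\in q)-(1-x_j)\big].
\end{aligned}
\end{equation}
For any $J\in\cL_j$ containing $i$, the square bracket equals $\bP(i\in q,\ J\not\subset q)$. By \eqref{cover} there is at least one such $J$. So all the brackets are nonnegative, and hence they all vanish. Thus, almost surely, for all $j\le m$ and $J\in\cL_j$,
\begin{equation}\label{lock}
q\cap J\cap B_j\ne\emptyset\quad\Longrightarrow\quad J\subset q .
\end{equation}

Suppose that $q$ meets $B_j$. Then $B_j\subset q$, for otherwise (c) provides a bond of $\cL_j$ meeting both $B_j\cap q$ and $B_j\setminus q$, against \eqref{lock}. This is the \emph{suppression} of \cite{BK2}. Next, every bond of $\cL_j$ meets $B_j$, so by \eqref{lock} it lies in $q$. If $j\ge2$, (c$'$) then shows that $q$ meets $B_{j-1}$. This is the \emph{propagation}. Descending from the largest $j$ for which $q$ meets $B_j$, we find $q=A_j$. If there is no such $j$, then $q=A_0$. \qed

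\section{Proof of Theorems \ref{main} and \ref{ultra}}

\noindent\textbf{The overlap array converges.}
The array $(q_{ll'})_{l,l'\in\N}$ takes values in a compact metrizable space. Consider a limit point of its laws. By Proposition \ref{inchain}, all entries lie in the chain. The array is therefore encoded by partitions $\pi_1,\dots,\pi_m$ of $\N$, each refining the previous one, where $l$ and $l'$ are in one block of $\pi_j$ iff $A_j\subset q_{ll'}$. For $J\in\cL_j$ this is equivalent to $J\subset q_{ll'}$. So Proposition \ref{gg} becomes the following rule.
\begin{itemize}
\item[(R)] Given the restrictions of $\pi_1,\dots,\pi_m$ to $\{1,\dots,r\}$, the integer $r+1$ joins an existing block $C$ of $\pi_j$ with probability $(|C|-x_j)/r$.
\end{itemize}
This rule determines the law of the array, by induction on $r$. Indeed, the position of $r+1$ is specified by the last level $j$ at which it joins an existing block, if any, and by that block $C$. The conditional probability of this position is that of joining $C$ minus, when $j<m$, those of joining the blocks of $\pi_{j+1}$ inside $C$. All limit points therefore coincide.

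\medskip\noindent\textbf{The limit is sampled from the coalescent.}
Take $w$, $\psi$ and $q(k,k')$ as in \eqref{limit}, and draw labels $\kappa_1,\kappa_2,\dots$ from $w$, independently of $\psi$. We check that the array $(q(\kappa_l,\kappa_{l'}))$ obeys (R). By (F1), its partition $\pi_m$ is an $x_m$-partition. By exchangeability, $\psi$ read along the distinct labels, in order of appearance, is again a Bolthausen--Sznitman coalescent, independent of $\pi_m$. So by (F2), each $\pi_j$ arises from $\pi_{j+1}$ by merging blocks according to an $(x_j/x_{j+1})$-partition, and these $m-1$ partitions and $\pi_m$ are independent.

In particular (R) holds at level $m$. Assume that it holds at level $j+1$, and that $\pi_{j+1}$ has $k$ blocks on $\{1,\dots,r\}$. Then $r+1$ opens a new block of $\pi_{j+1}$ with probability $kx_{j+1}/r$. Let $C$ be a block of $\pi_j$ made of $c$ blocks of $\pi_{j+1}$. The integer $r+1$ joins $C$ either by joining one of these, or by opening a new block which is then merged with them. The total probability is
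\[
\frac{|C|-c\,x_{j+1}}{r}+\frac{k\,x_{j+1}}{r}\cdot\frac{c-x_j/x_{j+1}}{k}=\frac{|C|-x_j}{r},
\]
which is (R) at level $j$. Hence $(q_{ll'})$ converges in law to $(q(\kappa_l,\kappa_{l'}))$.

\medskip\noindent\textbf{From replicas to point processes.}
On the compact space $[0,1]^2\times2^{A_m}$ consider the random probability measure
\[
\nu=\sum_{k,k'}w_kw_{k'}\,\delta_{(w_k,\,w_{k'},\,q(k,k'))},
\]
and let $\nu_N$ be defined in the same way from $\cG^{(m)}$ and its overlaps. For integers $p,p'\ge0$ and $A\subset A_m$, the integral of $(u,v,q)\mapsto u^pv^{p'}\one\{q=A\}$ against either measure is the probability, given the weights and marks, of the following event: among $p+p'+2$ samples, the first $p+1$ coincide, the last $p'+1$ coincide, and the first and last have overlap $A$. This is an event of the overlap array, because two samples coincide iff their overlap is $A_m$. A product of such integrals is again the probability of an event of the array, on disjoint groups of samples.

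Consequently all moments of $\int h\,d\nu_N$ converge to those of $\int h\,d\nu$ whenever $h(\cdot,\cdot,A)$ is a polynomial for each $A$. By uniform approximation the same holds for every continuous $h$. These variables are bounded, so they converge in law.

Let $\varphi$ be continuous with compact support in $(\R^+)^{(2)}\times2^{A_m}$, and put
\[
h(u,v,A)=\frac{\varphi(\{u,v\},A)}{2uv},
\]
with $h=0$ where $u=v$ or $uv=0$. Then $h$ is continuous, and $\int h\,d\nu_N$ and $\int h\,d\nu$ are the integrals of $\varphi$ against \eqref{finite} and \eqref{limit}. Convergence in law of these integrals for every such $\varphi$ is equivalent to weak convergence of the point processes \cite[Theorem 16.16]{Ka}. This proves Theorem \ref{main}. \qed

\medskip\noindent\textbf{Ultrametricity.}
We have $d(\s,\tau)^2=2N(1-\alpha(q(\s,\tau)))$. Let $m\ge0$ be the number of levels with $\be_j<\be$. For $j>m$ we have $x_j=1$, so by \eqref{bond}, with probability tending to one, no overlap of three replicas contains a bond of level above $m$. In that case $\alpha(q(\s^l,\s^{l'}))=\alpha(q_{ll'})$. By Proposition \ref{inchain}, or trivially if $m=0$, the sets $q_{12}$ and $q_{23}$ are nested with probability tending to one. Then $q_{13}\supset q_{12}\cap q_{23}$ contains one of them, which proves Theorem \ref{ultra}. \qed

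\end{document}
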